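\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bH{\mathbb{H}}
\def\bP{\mathbb{P}}
\def\bL{\mathbb{L}}
\def\bR{\mathbb{R}}
\def\bJ{\mathbb{J}}
\def\bT{\mathbb{T}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\MM{\mathfrak{M}}
\def\Tr{\mathrm{Tr}\,}
\def\Re{\mathrm{Re}\,}
\def\HS{\mathrm{HS}}
\def\im{\mathrm{i}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\MA{M_{\mathrm{A}}}
\def\MR{M_{\surd}}
\def\ML{M_{\mathrm{L}}}
\def\MG{M_{\mathrm{G}}}
\def\MH{M_{\mathrm{H}}}

\begin{document}

\ \vskip 1cm
\centerline{\LARGE\bf Geodesics and geodesic distances}
\bigskip
\centerline{\LARGE\bf of monotone metrics}
\bigskip
\centerline{\LARGE\bf on positive definite matrices}
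\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every symmetric operator mean $M$ defines a monotone Riemannian metric, or quantum Fisher
information. Its geodesic distance $\delta_M^\cD$ on density matrices has been computed only
for the Bures and the Wigner-Yanase metrics. We prove that in every monotone metric two
points are joined by exactly one geodesic. For every monotone metric except the Bures metric,
$\cos\frac12\delta_M^\cD(A,B)$ lies between two multiples of $\Tr A^{1/2}B^{1/2}$, with
constants independent of the size of the matrices. The main theorem determines these
distances asymptotically. In particular, if $AB\ne BA$, then
$$
\pi-\delta_M^\cD(A^{\otimes N},B^{\otimes N})\sim2\kappa_M\bigl(\Tr A^{1/2}B^{1/2}\bigr)^N
\qquad(N\to\infty)
$$
with an explicit constant $\kappa_M$ that does not depend on $A,B$. It is $1/\log4$ for the
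Bogoliubov-Kubo-Mori metric and $1/\pi$ for the largest monotone metric. As an application,
$\Tr A^{1/2}B^{1/2}$ is the smallest multiplicative monotone quantum fidelity whose angle
satisfies the triangle inequality.

\bigskip\noindent
{\it AMS classification:} 15A45; 47A64; 53C22; 81P45

\medskip\noindent
{\it Keywords:} positive definite matrix; monotone metric; quantum Fisher information;
operator mean; Bogoliubov-Kubo-Mori metric; geodesic curve; geodesic distance; fidelity;
tensor power
\end{abstract}

\section*{Introduction}

Let $\bM_n\supset\bH_n\supset\bP_n\supset\cD_n$ be the $n\times n$ complex matrices, the
Hermitian ones, the positive definite ones, and the positive definite ones of trace $1$. We
write $\<X,Y\>_\HS:=\Tr X^*Y$, $\bL_DX:=DX$ and $\bR_DX:=XD$. Let $\MM_0$ be the set of smooth
symmetric functions $M(x,y)$ of $x,y>0$ that are homogeneous of degree $1$, non-decreasing in
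each variable and satisfy $M(x,x)=x$. For $\phi=M^\theta$ with $M\in\MM_0$ and $\theta\in\bR$,
Hiai and Petz \cite{HP,HP2} studied the Riemannian metric
\begin{equation}\label{F-0.1}
K_D^\phi(H,K):=\<H,\phi(\bL_D,\bR_D)^{-1}K\>_\HS,\qquad D\in\bP_n,\ H,K\in\bH_n.
\end{equation}
Its geodesic distance is denoted by $\delta_\phi$ on $\bP_n$ and by $\delta_\phi^\cD$ on the
submanifold $\cD_n$. In \cite{HP} the geodesics and the distance were computed for those metrics
which are pull-backs of the Euclidean or the Fisher-Rao metric. It was also shown that
$K^\phi$ is incomplete unless $\theta=2$, and even the existence of shortest curves was left
open in general.

The members of this family that matter most in quantum theory are the {\it monotone metrics},
which contract under completely positive trace preserving maps. By Petz's theorem \cite{Pe}
they are, up to a constant factor, the metrics $K^M$ with $M(x,1)$ operator monotone. Such an
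$M$ is a symmetric operator mean in the sense of \cite{KA}, and we call it simply an
{\it operator mean}. The standard examples are
$$
\MA=\frac{x+y}2,\quad\MR=\Bigl(\frac{\sqrt x+\sqrt y}2\Bigr)^2,\quad
\ML=\frac{x-y}{\log x-\log y},\quad\MG=\sqrt{xy},\quad\MH=\frac{2xy}{x+y}.
$$
Here $\MA$ gives the smallest monotone metric, the {\it Bures metric}, and $\MH$ gives the
largest, the {\it RLD metric}. The mean $\MR$ gives the {\it Wigner-Yanase metric}. The mean
$\ML$ gives the {\it Bogoliubov-Kubo-Mori metric}, which is the Hessian of the relative entropy
and underlies quantum thermodynamic length (see \cite{SP}).

The distances $\delta_M$ were considered as measures of distinguishability by Lesniewski and
Ruskai \cite{LR}. It is convenient to encode them in the {\it geodesic fidelity}
\begin{equation}\label{F-0.2}
F_M(A,B):=\frac12\Tr(A+B)-\frac18\delta_M(A,B)^2,\qquad A,B\in\bP_n.
\end{equation}
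Two cases are known explicitly, by Uhlmann \cite{Uh} and by Gibilisco and Isola \cite{GI}:
$$
F_{\MA}(A,B)=\Tr|A^{1/2}B^{1/2}|,\qquad F_{\MR}(A,B)=Q(A,B):=\Tr A^{1/2}B^{1/2}.
$$
These are the Uhlmann and the Holevo fidelities. For a general operator mean, Jen\v cov\'a
\cite{Je} proved that
\begin{equation}\label{F-0.3}
\Tr(A\,\#\,B)\le F_M(A,B)\le\Tr|A^{1/2}B^{1/2}|,
\end{equation}
where $A\,\#\,B$ is the geometric mean. With $R:=2\sqrt{\Tr D}$ one has
$K^M=dR^2+\frac14R^2K^M|_{\cD_n}$, so that $\bP_n$ is a Riemannian cone over $\cD_n$. Since
$F_M>0$, the distance formula for cones \cite[\S3.6]{BBI} gives
\begin{equation}\label{F-0.4}
\delta_M^\cD(A,B)=2\arccos F_M(A,B)<\pi,\qquad A,B\in\cD_n.
\end{equation}
Matsumoto \cite{Ma} identified $F_{\MH}$ as the smallest monotone quantum fidelity whose angle
obeys the triangle inequality.

The two ends of \eqref{F-0.3} agree for commuting matrices. Otherwise they differ, and both
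are multiplicative under tensor products. Thus for $N$ copies of two states the bounds are
exponentially far apart. In the present paper we close this gap. We show that every operator
mean $M\ne\MA$ satisfies
\begin{equation}\label{F-0.5}
\frac\pi{16}\,Q(A,B)\le F_M(A,B)\le C_M\,Q(A,B)
\end{equation}
in all dimensions, and that
\begin{equation}\label{F-0.6}
\lim_{N\to\infty}\frac{F_M(A^{\otimes N},B^{\otimes N})}{Q(A,B)^N}
=\kappa_M:=\biggl(\int_{-\infty}^\infty\frac{\cosh t-M(e^t,e^{-t})}{\sinh^2t}\,dt\biggr)^{-1}
\end{equation}
whenever $AB\ne BA$. Hence the Bures metric is isolated. All the other monotone metrics have
the same exponential rate, and the function $M$ survives in the limit only through the number
$\kappa_M$. We do not obtain a closed formula for the distance of a fixed pair.

The closest results of this type concern hypothesis testing. Hirche and Tomamichel \cite{HT}
showed that their R\'enyi divergences of order less than $1$ regularize to those of Petz, and
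Cheng and Liu \cite{CL} determined the optimal error probability up to a constant factor.
Nuradha, Bhalerao, Hirche, Wilde and Xu \cite{NBHWX} found exact prefactors for these quantities
for non-commuting states. Their error term is the $\alpha$-$z$ R\'enyi quantity with $z=2$, which
for $\alpha=1/2$ is our small parameter too. The quantities in these papers are explicit
functions of the two states, whereas $F_M$ is the value of a variational problem over curves
whose solution is unknown. We borrow the Hamilton-Jacobi duality of dynamical optimal transport
\cite{BB,Wi} and the use of both spectral decompositions due to Nussbaum and Szko\l a \cite{NS}.

The plan of the paper is the following. Section 1 answers the existence question of \cite{HP}
for $0\le\theta\le2$ (Theorem \ref{T-1.1}), shows that this range is optimal, and proves
uniqueness for monotone metrics (Theorem \ref{T-1.3}). In Section 2 we write $F_M$ as the value
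of a saddle problem on the real line. From it the bounds \eqref{F-0.5} are derived in Section 3
(Theorem \ref{T-3.1}). Section 4 contains the main result (Theorem \ref{T-4.1}), a form of
\eqref{F-0.6} that needs no tensor structure. Section 5 treats tensor powers and multiplicative
fidelities.

\section{Existence and uniqueness of geodesic curves}

By a {\it geodesic} we mean a solution of the geodesic equation, not assumed to be shortest.
The operator norm is denoted by $\|\cdot\|_\infty$.

\begin{thm}\label{T-1.1}
Let $M\in\MM_0$, $0\le\theta\le2$ and $\phi=M^\theta$. Then any $A,B\in\bP_n$ are joined by a
geodesic of length $\delta_\phi(A,B)$.
\end{thm}

\begin{proof}
Choose $\eps>0$ with $A,B\ge\eps I$, and a smooth function $g$ on $(0,\infty)$ such that
$0\le g'\le1$, $g(x)\ge\max\{x,\eps/2\}$, and $g(x)=x$ for $x\ge\eps$. In an eigenbasis of $D$, the
derivative of $D\mapsto g(D)$ is the Schur multiplication by the divided differences of $g$
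(see \cite{Bh}), which lie in $[0,1]$. Moreover $\phi(g(x),g(y))\ge\phi(x,y)$ because $\theta\ge0$.
Hence $D\mapsto g(D)$ does not increase lengths, and it fixes $A$ and $B$. So there is a
minimizing sequence of curves in $\{D\ge\eps I/2\}$.

Next, $\|H\|_\HS\le\|D\|_\infty^{\theta/2}K_D^\phi(H,H)^{1/2}$. Since $\theta\le2$, Gronwall's
inequality shows that curves of bounded length starting at $A$ are uniformly bounded. Thus the
sequence stays in a compact subset of $\bP_n$. After parametrization with constant speed, the
Arzel\`a-Ascoli theorem and the lower semicontinuity of length give a shortest curve, which is
a geodesic.
\end{proof}

\begin{remark}\label{R-1.2}{\rm
For each $\theta\notin[0,2]$ the conclusion fails on $\bP_2$ for some $M$. Put
$r(x):=x^{1-\theta/2}/|1-\theta/2|$. At $D=xP+y(I-P)$, where $P$ is a rank one projection and
$x\ne y$, the metric is
$$
dr(x)^2+dr(y)^2+(x-y)^2M(x,y)^{-\theta}\|dP\|_\HS^2.
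$$
Take $M=\MG$ if $\theta<0$, and $M=(x^ay^{1-a}+x^{1-a}y^a)/2$ with $a=\frac12+\frac1\theta$ if
$\theta>2$. For $y$ near $1$ and $r(x)$ small, the last coefficient is then comparable to $r(x)^b$
for some $0<b\le1$. Let $A=xP+(I-P)$ and $B=P+x(I-P)$ with $r(x)=\eps$ small. Letting $r$ almost
reach $0$, rotating $P$ and coming back, we see that $\delta_\phi(A,B)\le2\eps$. A curve of length
at most $2\eps$ from $A$ to $B$ would stay in the above region. If $r_0>0$ is the minimum of $r$
on it, its squared length is at least $4(\eps-r_0)^2+cr_0$, where $c>0$ does not depend on $\eps$.
This exceeds $4\eps^2$ when $8\eps<c$.
}\end{remark}

From now on $M$ is an operator mean and $\bJ_D:=M(\bL_D,\bR_D)$.

\begin{thm}\label{T-1.3}
Any two points of $(\bP_n,K^M)$ are joined by exactly one geodesic $\gamma:[0,1]\to\bP_n$, and
it is a shortest curve. The exponential map at each point is a diffeomorphism of its domain onto
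$\bP_n$. The same assertions hold for $\cD_n$.
\end{thm}

In particular, this settles the uniqueness problem for $\MA$ raised after
\cite[Theorem 4.8]{HP}. The proof rests on the next lemma.

\begin{lemma}\label{L-1.4}
Let $\gamma_*:[0,1]\to\bP_n$ be a geodesic and $Y:=\bJ_{\gamma_*}^{-1}\dot\gamma_*$ its momentum.
Then
\begin{equation}\label{F-1.1}
2\Tr D\dot Y(s)+\<Y(s),\bJ_DY(s)\>_\HS\le0,\qquad D\in\bP_n,\ 0\le s\le1,
\end{equation}
with equality for $D=\gamma_*(s)$.
\end{lemma}

\begin{proof}
Hamilton's equations say that $-2\dot Y$ is the gradient of $D\mapsto\<Y,\bJ_DY\>_\HS$ at
$\gamma_*$. This function is concave, by the joint concavity of operator means \cite{KA} applied
to $\bL_D$ and $\bR_D$. So it lies below its tangent plane. The plane passes through the origin
since the function is homogeneous of degree $1$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-1.3}.}\enspace
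Let $\gamma_*$ be any geodesic from $A$ to $B$, with momentum $Y$. For every smooth curve
$\gamma:[0,1]\to\bP_n$ from $A$ to $B$, completing the square and using \eqref{F-1.1} we get
\begin{align}
\int_0^1K_\gamma^M(\dot\gamma,\dot\gamma)\,ds
&\ge\int_0^1\bigl(2\Tr Y\dot\gamma-\<Y,\bJ_\gamma Y\>_\HS\bigr)\,ds\nonumber\\
&\ge2\int_0^1\Tr(Y\dot\gamma+\dot Y\gamma)\,ds=2\Tr\bigl(Y(1)B-Y(0)A\bigr).\label{F-1.2}
\end{align}
Equalities hold for $\gamma=\gamma_*$. Hence every geodesic is shortest, and
\begin{equation}\label{F-1.3}
\delta_M(A,B)^2=2\Tr\bigl(Y(1)B-Y(0)A\bigr).
\end{equation}
As $\bP_n$ is open, $\gamma_*$ extends a little beyond $B$, and the extension is still shortest.
So $B$ is not conjugate to $A$ along $\gamma_*$ (see \cite[Chapter VIII]{KN}). A second geodesic
from $A$ to $B$, followed by this extension, would be a shortest curve with a corner, which is
impossible. Together with Theorem \ref{T-1.1}, this shows that the exponential map is a
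bijective local diffeomorphism.

The cone over a curve of length $\ell$ in $\cD_n$ is a flat sector of angle $\ell/2$, and the
non-radial geodesics of $\bP_n$ are the straight segments in the sectors over geodesics of
$\cD_n$. Hence $A,B\in\cD_n$ are joined in $\cD_n$ by exactly one geodesic of length $\ell<2\pi$,
and $\cos(\ell/2)=F_M(A,B)$. By \eqref{F-0.4} it is shortest and $\ell<\pi$. A longer geodesic would
contain a piece of length $\pi$, so there is none. The rest follows as before.\qed

\section{A variational formula for the geodesic fidelity}

By \cite{KA} we have $M(x,y)=\int xy\,(\lambda x+(1-\lambda)y)^{-1}\,d\mu(\lambda)$ for a probability
measure $\mu$ on $[0,1]$ invariant under $\lambda\mapsto1-\lambda$. It follows (compare
\cite{GHI}) that
\begin{equation}\label{F-2.1}
\MA(x,y)-M(x,y)=(\sqrt x-\sqrt y)^2\,\omega\Bigl(\frac12\log\frac yx\Bigr),\quad
\omega(t):=\int\frac{4\lambda(1-\lambda)\cosh^2\frac t2}{\lambda e^{-t}+(1-\lambda)e^t}\,d\mu(\lambda).
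\end{equation}
The integrand is at least $\lambda(1-\lambda)$, and it is at most $1$ by the Schwarz inequality.
Thus $\omega$ is even, extends continuously to $[-\infty,\infty]$, and satisfies
$\omega_0\le\omega\le1$, where $\omega_0:=\int\lambda(1-\lambda)\,d\mu\le1/4$. We have $\omega_0>0$
unless $M=\MA$. The constant in \eqref{F-0.6} is given by
\begin{equation}\label{F-2.2}
\frac1{\kappa_M}=\int_{-\infty}^\infty\frac{\omega(t)}{\cosh^2\frac t2}\,dt
=2\pi\int\sqrt{\lambda(1-\lambda)}\,d\mu(\lambda).
\end{equation}

Fix $A,B\in\bP_n$ and write $Q:=Q(A,B)$. For a smooth curve $\gamma:[0,1]\to\bP_n$ from $A$ to $B$
put
$$
F_M[\gamma]:=\frac12\Tr(A+B)-\frac18\int_0^1K_\gamma^M(\dot\gamma,\dot\gamma)\,ds,
$$
so that $F_M(A,B)=\max_\gamma F_M[\gamma]$. We pass to a new time $u\in\bR$ by
$s=\sigma(u):=e^u/(1+e^u)$, so that $ds=s(1-s)\,du$. A prime denotes $d/du$. Define
$$
\alpha(u):=e^{-u/2}A^{1/2},\quad\beta(u):=e^{u/2}B^{1/2},\quad\Psi_0:=\alpha+\beta,\quad
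\Psi(u):=\frac{\gamma(s)^{1/2}}{\sqrt{s(1-s)}},
$$
and $\eta:=\Psi-\Psi_0$. In other words,
\begin{equation}\label{F-2.3}
\gamma(s)^{1/2}=(1-s)A^{1/2}+sB^{1/2}+\sqrt{s(1-s)}\,\eta(u).
\end{equation}
So $\eta$ is the deviation of $\gamma$ from the Wigner-Yanase geodesic, and
$\eta,\eta'=O(e^{-|u|/2})$.

The symbols $\<\cdot,\cdot\>$ and $\|\cdot\|$ without subscript refer to the Hilbert space
$\cH:=L^2(\bR;\bM_n)$, where $\|X\|^2=\int\|X(u)\|_\HS^2\,du$. We write $\{X,Y\}:=XY+YX$. For a
bounded continuous function $g$, let $g(\bT)$ be the operator on $\cH$ that acts at time $u$ as
$g(\log\bR_{\Psi(u)}-\log\bL_{\Psi(u)})$. It depends on the curve $\gamma$.

The Wigner-Yanase metric is
$K_\gamma^{\MR}(\dot\gamma,\dot\gamma)=4\|\frac d{ds}\gamma^{1/2}\|_\HS^2$. By \eqref{F-2.3} its
integral is $4\|A^{1/2}-B^{1/2}\|_\HS^2+\|2\eta'+(1-2s)\eta\|^2$. An integration by parts gives
\begin{equation}\label{F-2.4}
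F_{\MR}[\gamma]=Q-\frac12\|\eta'\|^2-\frac18\|\eta\|^2.
\end{equation}

A {\it test path} is a locally Lipschitz map $\Pi:\bR\to\bH_n$ such that $\Pi-sI$ and $\Pi'$ are
$O(e^{-|u|})$. For a test path set $W:=\Pi'-\Pi(I-\Pi)$ and define $S_M(\gamma,\Pi)$ by
\begin{align}
2S_M(\gamma,\Pi):=2Q&+\|\Pi\alpha-(I-\Pi)\beta\|^2+\<\eta,\{\Psi_0,W\}\>+\<\eta,W\eta\>\nonumber\\
&-\<[\Psi,\Pi],\omega(\bT)[\Psi,\Pi]\>.\label{F-2.5}
\end{align}
If $Y$ is the momentum of the geodesic from $A$ to $B$, then
\begin{equation}\label{F-2.6}
\Pi=sI+\frac12s(1-s)Y
\end{equation}
is a test path. We denote it by $\Pi_*$.

\begin{lemma}\label{L-2.1}
For every smooth curve $\gamma$ from $A$ to $B$ and every test path $\Pi$,
$$
F_M[\gamma]\le S_M(\gamma,\Pi)\qquad\mbox{and}\qquad S_M(\gamma,\Pi_*)\le F_M(A,B).
$$
\end{lemma}

\begin{proof}
Given $\Pi$, define a bounded function $Y$ by \eqref{F-2.6} and put
$$
S:=\frac12\Tr(A+B)-\frac18\int_0^1\bigl(2\Tr Y\dot\gamma-\<Y,\bJ_\gamma Y\>_\HS\bigr)\,ds.
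$$
The first inequality in \eqref{F-1.2} holds for every $Y$, and the second holds for the momentum.
In view of \eqref{F-1.3}, it is therefore enough to show that $S=S_M(\gamma,\Pi)$.

Let $\Gamma:=\Psi^2$ and $Z:=s(1-s)Y=2(\Pi-sI)$. Then $\dot\gamma=\Gamma'+(1-2s)\Gamma$, and
\eqref{F-2.1} gives
$$
8S=4\Tr(A+B)+\int\Tr\bigl(\Gamma Z^2-2Z(\Gamma'+(1-2s)\Gamma)\bigr)\,du
-4\<[\Psi,\Pi],\omega(\bT)[\Psi,\Pi]\>.
$$
The integral is linear in $\Gamma=\alpha^2+\beta^2+C$, where
$C:=\{\alpha,\beta\}+\{\Psi_0,\eta\}+\eta^2$. The term $\alpha^2$ contributes
$$
\int\Tr\alpha^2(Z^2+4sZ)\,du=4\int\Tr\alpha^2(\Pi^2-s^2I)\,du=4\|\Pi\alpha\|^2-4\Tr A.
$$
Likewise $\beta^2$ contributes $4\|(I-\Pi)\beta\|^2-4\Tr B$. Since $C$ and $C'$ are bounded, we
may integrate by parts, and $C$ contributes
$$
\int\Tr C\bigl(Z^2+2Z'-2(1-2s)Z\bigr)\,du=4\int\Tr CW\,du.
$$
Finally, $\{\alpha,\beta\}$ does not depend on $u$ and $\int\Pi'\,du=I$. Hence
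$\int\Tr\{\alpha,\beta\}W\,du=2Q-2\Re\<\Pi\alpha,(I-\Pi)\beta\>$. Adding up, we obtain
\eqref{F-2.5}.
\end{proof}

Our test paths will be made from the spectral projection $p(u)$ of $\beta(u)-\alpha(u)$ for the
interval $(0,\infty)$. Put $q:=I-p$. Note that $p=0$ near $-\infty$, that $p=I$ near $+\infty$, and
that $q\alpha p=q\beta p$. Projections of this kind appear in the proof of the Powers-St\o rmer
inequality \cite{PS}. The integration over the threshold in the next lemma is in the spirit of
\cite{HT,LHC}.

\begin{lemma}\label{L-2.2}
$\|\alpha p\|^2+\|q\beta\|^2=2Q$.
\end{lemma}

\begin{proof}
The $C^1$ function $\Tr\beta^2-\Tr(\beta-\alpha)_+^2$ tends to $0$ at $-\infty$ and to $2Q$ at
$+\infty$. Its derivative is
$$
\Tr\beta^2-\Tr p(\beta-\alpha)p(\beta+\alpha)
=\|\beta\|_\HS^2-\|p\beta p\|_\HS^2+\|p\alpha p\|_\HS^2.
$$
This equals $\|\alpha p\|_\HS^2+\|q\beta\|_\HS^2$ because $q\alpha p=q\beta p$.
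\end{proof}

For $L\ge1$ we also use the averages
\begin{equation}\label{F-2.7}
p_L(u):=\frac1{2L}\int_{-L}^Lp(u-r)\,dr,\qquad0\le p_L\le I,\qquad\|p_L'(u)\|_\infty\le\frac1{2L}.
\end{equation}
In what follows $A=\sum_ia_iP_i$ and $B=\sum_jb_j\tilde P_j$ are the spectral decompositions.

\section{Dimension-free comparison with the Wigner-Yanase metric}

The next theorem compares both the distance and the geodesic with those of $\MR$. Its last
assertion is the only information about the unknown geodesic that is needed in Section 4.

\begin{thm}\label{T-3.1}
Let $M$ be an operator mean and $A,B\in\bP_n$.
\begin{itemize}
\item[\rm(1)] $F_M(A,B)\ge\frac\pi{16}Q(A,B)$.
\item[\rm(2)] If $M\ne\MA$, then $F_M(A,B)\le C_MQ(A,B)$, and the geodesic from $A$ to $B$ satisfies
$\|\eta\|^2\le C_MQ(A,B)$. The constant $C_M$ depends only on a positive lower bound for $\omega_0$.
\end{itemize}
\end{thm}

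We first estimate the optimal test path.

\begin{lemma}\label{L-3.2}
We have $0\le\Pi_*\le I$ and $\|\alpha\Pi_*\|^2+\|(I-\Pi_*)\beta\|^2\le8F_M(A,B)$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_*$. From \eqref{F-2.6} one computes $W=\frac14s^2(1-s)^2(2\dot Y+Y^2)$. The quantity
$\Tr DY^2-\<Y,\bJ_DY\>_\HS$ does not change when a real multiple of $I$ is added to $Y$. Hence
\eqref{F-1.1} gives $\Tr D(2\dot Y+Y^2)\le\Tr D(Y+cI)^2$ for all $D\in\bP_n$ and $c\in\bR$. Thus
$W\le(\Pi+cI)^2$ for every $c\in\bR$. The choices $c=0$ and $c=-1$ yield
$$
\Pi'\le\Pi,\qquad\Pi'\le I-\Pi.
$$
So $e^{-u}\Pi$ decreases to $0$ and $e^u(I-\Pi)$ increases from $0$, which proves $0\le\Pi\le I$.
Furthermore,
$$
\bigl(e^{-u}\Pi(I+\Pi)^{-1}\bigr)'=e^{-u}(I+\Pi)^{-1}(\Pi'-\Pi-\Pi^2)(I+\Pi)^{-1}
\le-\frac14e^{-u}\Pi^2.
$$
Since $e^{-u}\Pi\to I+Y(0)/2$ as $u\to-\infty$, we get $\int e^{-u}\Pi^2\,du\le4I+2Y(0)$. In the same
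way $\int e^u(I-\Pi)^2\,du\le4I-2Y(1)$. Take the traces against $A$ and $B$, respectively, add, and
use \eqref{F-1.3}.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-3.1}.}\enspace
(1)\enspace Put $X_{ij}:=P_i\Pi_*\tilde P_j$. As in \cite{NS}, at each time $u$ we have
\begin{align*}
\|\alpha\Pi_*\|_\HS^2+\|(I-\Pi_*)\beta\|_\HS^2
&=\sum_{i,j}\bigl(e^{-u}a_i\|X_{ij}\|_\HS^2+e^ub_j\|P_i\tilde P_j-X_{ij}\|_\HS^2\bigr)\\
&\ge\sum_{i,j}\frac{a_ib_j}{e^{-u}a_i+e^ub_j}\Tr P_i\tilde P_j.
\end{align*}
The integral of the last sum is $\pi Q/2$. Now apply Lemma \ref{L-3.2}.

(2)\enspace Fix $0<c\le2\omega_0$. By \eqref{F-2.1} and $\MR\ge\MA/2$,
$$
\frac1M-\frac1{\MA}\ge\frac{\omega_0(\sqrt x-\sqrt y)^2}{\MA^2}\ge c\Bigl(\frac1{\MR}-\frac1{\MA}\Bigr).
$$
Consequently, for every $\gamma$,
\begin{equation}\label{F-3.1}
F_M[\gamma]\le cF_{\MR}[\gamma]+(1-c)F_{\MA}[\gamma].
\end{equation}
We bound the last term by Lemma \ref{L-2.1} with $\Pi=p_L$. A translation by $r$ changes $\alpha$
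and $\beta$ by the factors $e^{\pm r/2}$. So Lemma \ref{L-2.2} shows that each of $\alpha\Pi$,
$\alpha\Pi'$, $(I-\Pi)\beta$ and $\Pi'\beta$ has norm at most $m:=(2e^LQ)^{1/2}$. Hence
$\|\{\Psi_0,W\}\|\le8m$. Also $W\le I/(2L)$ by \eqref{F-2.7}. Therefore
$$
2F_{\MA}[\gamma]\le2Q+4m^2+8m\|\eta\|+\frac1{2L}\|\eta\|^2\le2C_LQ+\frac1L\|\eta\|^2,
$$
where $C_L\ge1$ depends only on $L$. Take $L=8/c$. Then \eqref{F-2.4} and \eqref{F-3.1} give
$$
F_M[\gamma]+\frac c{16}\|\eta\|^2\le C_LQ.
$$
For the geodesic the first term is $F_M(A,B)>0$, and both assertions follow.\qed

\section{The asymptotic formula}

Define $Q_2(A,B):=\Tr\bigl(A^{1/4}B^{1/4}A^{1/4}B^{1/4}\bigr)>0$. Since
\begin{equation}\label{F-4.1}
Q(A,B)-Q_2(A,B)=\frac12\|[A^{1/4},B^{1/4}]\|_\HS^2,
\end{equation}
the ratio $Q_2/Q$ lies in $(0,1]$. It equals $1$ exactly for commuting pairs, and then $F_M=Q$ by
\eqref{F-0.3}. Our main theorem determines $F_M$ at the opposite end.

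\begin{thm}\label{T-4.1}
Let $M\ne\MA$ be an operator mean, and let $A_N,B_N\in\bP_{n_N}$ be pairs of arbitrary sizes such
that $Q_2(A_N,B_N)/Q(A_N,B_N)\to0$. Then
$$
\lim_{N\to\infty}\frac{F_M(A_N,B_N)}{Q(A_N,B_N)}=\kappa_M.
$$
\end{thm}

The idea is to embed $L^2(\bR)$ into $\cH$ in such a way that $\bT$ becomes asymptotically the
multiplication by the variable, for all curves with $\|\eta\|$ bounded. The saddle problem of
Section 2 then reduces to a scalar quadratic problem.

Multiplying $A_N$ and $B_N$ by a common factor, we assume that $Q=1$ and $Q_2\to0$. We drop the
index $N$. We write $X\approx\tilde X$ if $\|X-\tilde X\|\to0$, and we call a sequence of matrix
functions $X$ {\it small} if $\sup_u\|X(u)\|_\infty\to0$. The relation $\approx$ is preserved by
adjoints and by multiplication with uniformly bounded matrix functions. The product of a small
sequence and a bounded sequence in $\cH$ is $\approx0$. Scalar functions of the variable $t$ are
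real and independent of $N$.

With $u_{ij}:=\frac12\log(a_i/b_j)$, define
$$
(V\varphi)(u):=\sum_{i,j}\varphi(u-u_{ij})(a_ib_j)^{1/4}P_i\tilde P_j,\qquad
V_\pm\varphi:=V\varphi\pm(V\varphi)^*.
$$
The matrices $P_i\tilde P_j$ are mutually orthogonal and $Q=1$. So $V:L^2(\bR)\to\cH$ is an
isometry, and it commutes with translations. Note that for $t=u-u_{ij}$,
\begin{equation}\label{F-4.2}
\alpha P_i=e^{-t/2}(a_ib_j)^{1/4}P_i,\qquad\tilde P_j\beta=e^{t/2}(a_ib_j)^{1/4}\tilde P_j.
\end{equation}
Put $h(t):=1/(2\cosh\frac t2)=e^{-t/2}\sigma(t)=e^{t/2}(1-\sigma(t))$. It satisfies $\int h^2\,dt=1$.

Four lemmas are needed. The hypothesis $Q_2\to0$ enters only through the first.

\begin{lemma}\label{L-4.2}
For every $\varphi\in L^2(\bR)$,
\begin{equation}\label{F-4.3}
p\,V\varphi\approx0,\qquad(V\varphi)q\approx0,\qquad\alpha p\approx Vh,\qquad q\beta\approx Vh.
\end{equation}
\end{lemma}

\begin{proof}
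For the first relation we may assume $\varphi\in C_c^\infty(\bR)$. Write
$\psi(t):=e^{t/4}\varphi(t)=\int\hat\psi(r)e^{\im rt}\,dr$, and for $X\in\bM_n$ put
$$
Z_X(u):=\sum_{i,j}\psi(u-u_{ij})P_iX\tilde P_j=\int\hat\psi(r)e^{\im ru}A^{-\im r/2}XB^{\im r/2}\,dr.
$$
The first expression gives $\|Z_X\|=\|\psi\|_{L^2}\|X\|_\HS$, and the second gives
$\sup_u\|Z_X(u)\|_\infty\le\|\hat\psi\|_{L^1}\|X\|_\infty$. By the non-commutative Riesz-Thorin
theorem \cite{PX}, the Schatten $4$-norms satisfy $\int\|Z_X(u)\|_4^4\,du\le c_\psi\|X\|_4^4$, where
$c_\psi$ depends only on $\psi$. Take $X=A^{1/8}B^{1/8}$. Then $\|X\|_4^4=Q_2$, and
$V\varphi=\alpha^{1/2}Z_X$ by \eqref{F-4.2}. H\"older's inequality and Lemma \ref{L-2.2} give
$$
\|p\,V\varphi\|^4\le\int\|p\alpha^{1/2}\|_4^4\,du\int\|Z_X\|_4^4\,du
\le\|p\alpha p\|^2c_\psi Q_2\le2c_\psi Q_2\longrightarrow0.
$$
The second relation is proved in the same way, by factoring out $\beta^{1/2}$ on the right.

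Now let $G:=\alpha p-q\beta$. The first two relations imply that, for every $\varphi$,
$$
\<V\varphi,G\>=\<p\,V\varphi,\alpha p\>-\<(V\varphi)q,q\beta\>\longrightarrow0,
$$
where we used $G=p\alpha p-q\beta q$. Let $\Lambda$ be the self-adjoint operator on $\cH$ that
multiplies the block $P_iX(u)\tilde P_j$ by $1-\sigma(u-u_{ij})$. Solving $\alpha p+p\beta=\beta+G$
for $p$ block by block, we get from \eqref{F-4.2}
$$
\alpha p=Vh+\Lambda G,\qquad q\beta=Vh-(1-\Lambda)G.
$$
We insert this in the identity of Lemma \ref{L-2.2}. Since $\|Vh\|=1$, the main terms cancel, and
$$
\frac12\|G\|^2\le\|\Lambda G\|^2+\|(1-\Lambda)G\|^2=2\Re\<V((2\sigma-1)h),G\>\longrightarrow0.
$$
This proves the last two relations.
\end{proof}

Since $V\varphi\approx q\,V\varphi$ and $(V\psi)^*\approx p(V\psi)^*$, these two vectors are
asymptotically orthogonal. Hence
\begin{equation}\label{F-4.4}
\<V\varphi,(V\psi)^*\>\to0,\qquad\<V_\pm\varphi,V_\pm\psi\>\to2\int\varphi\psi\,dt.
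\end{equation}

The path $p$ has jumps. The next lemma replaces it by paths that vary slowly in operator norm
and still act on $\alpha$ and $\beta$ with a prescribed profile.

\begin{lemma}\label{L-4.3}
To every real $k\in C_c^\infty(\bR)$ one can assign smooth maps $\Pi_k:\bR\to\bH_n$, with
$\Pi_k'=\Pi_{k'}$, such that the following hold for $c:=\int k\,dt$ and $\chi:=k*\sigma$.
\begin{itemize}
\item[\rm(1)] $\Pi_k=0$ near $-\infty$ and $\Pi_k=cI$ near $+\infty$.
\item[\rm(2)] $\alpha\Pi_k\approx V(e^{-t/2}\chi)$ and $(cI-\Pi_k)\beta\approx V(e^{t/2}(c-\chi))$.
Moreover, $\Pi_kV\varphi\approx0$ and $(V\varphi)\Pi_k\approx cV\varphi$ for all $\varphi\in L^2(\bR)$.
\item[\rm(3)] If $c=0$, then $\Pi_k$ is small. If $c=1$, then $-o(1)I\le\Pi_k\le(1+o(1))I$ uniformly
in $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a uniformly bounded sequence of measurable Hermitian paths $\tilde p$ {\it good} if
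\eqref{F-4.3} holds with $\tilde p$ and $I-\tilde p$ in place of $p$ and $q$. Translating
\eqref{F-4.3} by $r$, we get for instance
$\alpha\,\tilde p(\cdot-r)\approx V(e^{-t/2}\sigma(\cdot-r))$ and
$\tilde p(\cdot-r)V\varphi\approx0$. By Minkowski's inequality and dominated convergence, (2) holds
for $k*\tilde p$ whenever $\tilde p$ is good and $k$ is bounded with compact support. In particular
it holds for the average $p_L$, with $c=1$.

Fix $L\ge1$ and put $\Delta:=p-p_L$. By the above, $\alpha\Delta\approx V\varphi_1$ and
$\Delta\beta\approx V\varphi_2$ for some $\varphi_1,\varphi_2\in L^2(\bR)$, while
$\Delta V\varphi\approx0$ and $(V\varphi)\Delta\approx0$ for all $\varphi$. It follows that
$$
\alpha\Delta^2\approx0,\qquad\Delta^2\beta\approx0.
$$
Let $\Delta^\sharp$ be $\Delta$ times its spectral projection for $\{|x|>1/L\}$. Then
$\Delta^\sharp=\Delta^2g(\Delta)$ for a function $g$ with $|g|\le L$. So $\alpha\Delta^\sharp$,
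$\Delta^\sharp\beta$, $\Delta^\sharp V\varphi$ and $(V\varphi)\Delta^\sharp$ are all $\approx0$. Hence
$\tilde p:=p-\Delta^\sharp$ is good. It equals $p$ for large $|u|$, and
$\|\tilde p(u)-p_L(u)\|_\infty\le1/L$ for all $u$.

This holds for each fixed $L$. We now let $L=L_N$ tend to infinity so slowly that $\tilde p$ is
still good. This is possible by a diagonal argument, since $\|\tilde p\|_\infty\le2$ and so only a
countable dense set of $\varphi$ has to be considered. Put $\Pi_k:=k*\tilde p$. Then (1) and (2)
hold. By \eqref{F-2.7},
$$
\sup_u\|\Pi_k(u)-c\,p_L(u)\|_\infty\le\frac1L\int(1+|r|)\,|k(r)|\,dr\longrightarrow0,
$$
which gives (3).
\end{proof}

\begin{lemma}\label{L-4.4}
The functions $\cosh\frac t2\cdot(\ell*\sigma')$ with real $\ell\in C_c^\infty(\bR)$ form a dense
subspace of the real Sobolev space $H^1(\bR)$, and hence of the real space $L^2(\bR)$.
\end{lemma}

\begin{proof}
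Let $\zeta$ be the convolution of a real function in $C_c^\infty(\bR)$ with a Gaussian. The functions
$\cosh\frac t2\cdot\zeta$ are dense in $H^1(\bR)$. Each $\zeta$ is entire, with Gaussian decay in
horizontal strips. So $\ell(t):=\frac1{2\pi}\int_{-\pi}^\pi\zeta(t+\im r)\,dr$ is real and smooth,
with Gaussian decay. Its Fourier transform is that of $\zeta$ times $\sinh(\pi x)/(\pi x)$. Since
$\int e^{-\im xt}\sigma'(t)\,dt=\pi x/\sinh(\pi x)$, we have $\ell*\sigma'=\zeta$. Finally $\ell$ can be
cut off, because the $H^1$ norm of $\cosh\frac t2\cdot(\ell*\sigma')$ is at most a constant times
$\int e^{|r|/2}|\ell(r)|\,dr$.
\end{proof}

\begin{lemma}\label{L-4.5}
Take any sequence of smooth curves from $A$ to $B$ with $\|\eta\|$ bounded. Then
$g(\bT)V\varphi\approx V(g\varphi)$ for all $g\in C([-\infty,\infty])$ and $\varphi\in L^2(\bR)$.
Consequently, $g(\bT)V_\pm\varphi\approx V_\pm(g\varphi)$ if $g$ is even, and
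$g(\bT)V_\pm\varphi\approx V_\mp(g\varphi)$ if $g$ is odd.
\end{lemma}

\begin{proof}
The functions $g$ for which the first assertion holds form a uniformly closed unital algebra. By
the Weierstrass theorem it suffices to treat $g=\sigma$. Let $\ell\in C_c^\infty(\bR)$,
$\zeta:=\ell*\sigma'$ and $Z:=\Pi_{\ell'}$. By Lemma \ref{L-4.3}, $Z$ is small and
\begin{equation}\label{F-4.5}
\alpha Z\approx V(e^{-t/2}\zeta),\qquad Z\beta\approx V(e^{t/2}\zeta).
\end{equation}
Put $X:=qZp$. Since $\eta$, $\beta q$ and $p\alpha$ are bounded in $\cH$, the products $\eta X$,
$X\eta$, $\beta X$ and $X\alpha$ are $\approx0$. For the same reason $\alpha X\approx\alpha Zp$ and
$X\beta\approx qZ\beta$. Thus \eqref{F-4.3} and \eqref{F-4.5} give
$$
\Psi X\approx V(e^{-t/2}\zeta),\qquad X\Psi\approx V(e^{t/2}\zeta).
$$
Now $\sigma(\bT)=\bR_\Psi(\bL_\Psi+\bR_\Psi)^{-1}$ is a contraction that maps $\Psi X+X\Psi$ to $X\Psi$.
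Hence $\sigma(\bT)V\varphi\approx V(\sigma\varphi)$ for $\varphi=2\cosh\frac t2\cdot\zeta$, and for all
$\varphi$ by Lemma \ref{L-4.4}. The last assertion follows from $g(\bT)(X^*)=(g(-\bT)X)^*$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-4.1}.}\enspace
Write $\kappa=\kappa_M$.

\smallskip
{\it Step 1: the upper bound.}\enspace
Let $\gamma$ be the geodesic from $A$ to $B$. By Theorem \ref{T-3.1}\,(2), $\|\eta\|$ is bounded. Take
$k\in C_c^\infty(\bR)$ with $\int k\,dt=1$, and put
$$
\Pi:=\Pi_k,\quad\chi:=k*\sigma,\quad\xi:=\cosh\tfrac t2\cdot\chi',\quad
E:=\int\bigl(e^{-t}\chi^2+e^t(1-\chi)^2\bigr)\,dt.
$$
We evaluate the terms of \eqref{F-2.5}. Lemma \ref{L-4.3}\,(2) and \eqref{F-4.4} give
\begin{equation}\label{F-4.6}
\|\Pi\alpha-(I-\Pi)\beta\|^2\longrightarrow E.
\end{equation}
The same lemma shows that $\alpha\Pi(I-\Pi)\approx0$, $\Pi(I-\Pi)\beta\approx0$ and
$\alpha\Pi'+\Pi'\beta\approx2V\xi$. So $\{\Psi_0,W\}\approx2V_+\xi$. By Lemma \ref{L-4.3}\,(3),
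$W\le o(1)I$ uniformly in $u$. Hence
\begin{equation}\label{F-4.7}
\<\eta,\{\Psi_0,W\}\>+\<\eta,W\eta\>\le2\<V_+\xi,\eta\>+o(1).
\end{equation}
For the last term we use
$$
\<[\Psi,\Pi],\omega(\bT)[\Psi,\Pi]\>\ge2\Re\<V_-\xi,[\Psi,\Pi]\>-\<V_-\xi,\omega(\bT)^{-1}V_-\xi\>.
$$
By Lemma \ref{L-4.5}, the subtracted term tends to $2\int\xi^2/\omega\,dt$. Next,
$$
\<V_-\xi,[\eta,\Pi]\>=\<[V_-\xi,\Pi],\eta\>=\<V_+\xi,\eta\>+o(1).
$$
Also $[\Psi_0,\Pi]=[\alpha,\Pi]+[I-\Pi,\beta]\approx V_-\bigl(e^{-t/2}\chi+e^{t/2}(1-\chi)\bigr)$. So,
after an integration by parts,
$$
2\Re\<V_-\xi,[\Psi_0,\Pi]\>\longrightarrow2\int\chi'\bigl(1+e^{-t}\chi+e^t(1-\chi)\bigr)\,dt=2+E.
$$
Altogether,
\begin{equation}\label{F-4.8}
\<[\Psi,\Pi],\omega(\bT)[\Psi,\Pi]\>\ge2+E+2\<V_+\xi,\eta\>-2\int\frac{\xi^2}\omega\,dt-o(1).
\end{equation}
When \eqref{F-4.6}--\eqref{F-4.8} are inserted in \eqref{F-2.5}, the unknown $\eta$ cancels. Lemma
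\ref{L-2.1} yields
$$
\limsup_{N\to\infty}F_M(A,B)\le\int\frac{\xi^2}\omega\,dt.
$$
By Lemma \ref{L-4.4}, the available functions $\xi$ are dense in the closed hyperplane
$\int\xi/\cosh\frac t2\,dt=1$ of $L^2(\bR)$. By \eqref{F-2.2}, this hyperplane contains
$\xi=\kappa\omega/\cosh\frac t2$, for which $\int\xi^2/\omega\,dt=\kappa$. Thus
$\limsup F_M(A,B)\le\kappa$.

\smallskip
{\it Step 2: the lower bound when $\lim_{x\searrow0}M(x,1)>0$.}\enspace
Put $\tau(t):=\tanh\frac t2$. By \eqref{F-2.1}, the ratio $M/\MR$, as a function of
$t=\frac12\log(y/x)$, is $\rho:=1+(1-4\omega)\tau^2$. In the present case $\rho$ is bounded away from
$0$. So $w:=(4\omega-1)/\rho$ is even and continuous on $[-\infty,\infty]$, and $1/\rho-1=w\tau^2$. We
have $\dot\gamma=\{\Psi,\Psi'\}+(1-2s)\Psi^2$, and the kernel $1/M-1/\MR$ vanishes for $x=y$. Hence
\eqref{F-2.4} gives, for every $\gamma$,
\begin{equation}\label{F-4.9}
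F_M[\gamma]=1-\frac12\|\eta'\|^2-\frac18\|\eta\|^2-\frac12\<\tau(\bT)\Psi',w(\bT)\tau(\bT)\Psi'\>.
\end{equation}
Here $\tau(\bT)$ is applied to $\Psi'$ at each time $u$.

Take $\ell$, $\zeta$ and $Z$ as in \eqref{F-4.5}, put $\varphi:=2\cosh\frac t2\cdot\zeta$, and define
$\Psi:=(I+Z)\Psi_0(I+Z)$. For large $N$ this is positive definite, and it equals $\Psi_0$ for large
$|u|$. So it comes from a smooth curve $\gamma$ from $A$ to $B$, with $\eta=\{\Psi_0,Z\}+Z\Psi_0Z$. Both
$Z$ and $Z'$ are small, and \eqref{F-4.5} also holds for $Z'$ and $\zeta'$. Therefore
$$
\eta\approx V_+\varphi,\qquad\eta'\approx V_+\varphi'.
$$
With $G=\alpha p-q\beta=G^*$ we have $\{p-\frac12I,\Psi_0\}=\beta-\alpha+2G$, and so
$$
\Psi'=\frac12(\beta-\alpha)+\eta'=\frac12\{p-\tfrac12I,\Psi\}+\eta'-G-\frac12\{p-\tfrac12I,\eta\}.
$$
The last two terms are $\approx0$ by \eqref{F-4.3}. Since
$\tau(\bT)=(\bR_\Psi-\bL_\Psi)(\bR_\Psi+\bL_\Psi)^{-1}$, it maps $\{p-\frac12I,\Psi\}$ to $-[\Psi,p]$. By
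\eqref{F-4.3} again, $[\Psi,p]\approx V_-(2h+\varphi)$. Lemma \ref{L-4.5} now gives
$$
\tau(\bT)\Psi'\approx V_-\psi,\qquad\psi:=\tau\varphi'-\frac12\varphi-h.
$$
From \eqref{F-4.9}, \eqref{F-4.4} and Lemma \ref{L-4.5} we conclude that
\begin{equation}\label{F-4.10}
\liminf_{N\to\infty}F_M(A,B)\ge1-\int\Bigl(\varphi'^2+\frac14\varphi^2+w\psi^2\Bigr)\,dt.
\end{equation}
By Lemma \ref{L-4.4}, this holds for all real $\varphi\in H^1(\bR)$. We choose
$$
\varphi:=\frac\kappa{\cosh\frac t2}-\cosh\tfrac t2+v\sinh\tfrac t2,\qquad
v(t):=2\kappa\int_0^t\frac{\omega(r)}{\cosh^2\frac r2}\,dr.
$$
By \eqref{F-2.2}, $v=\pm1+O(e^{-|t|})$ at $\pm\infty$, so that $\varphi,\varphi'=O(e^{-|t|/2})$.
Differentiation gives
$$
\psi=-\kappa\rho h,\qquad\Theta:=\varphi'+\tau w\psi=\frac12\bigl(v\cosh\tfrac t2-\sinh\tfrac t2\bigr),
\qquad\Theta'=\frac14\varphi-\frac12w\psi.
$$
Hence $0=\int(\Theta\varphi)'\,dt=\int\bigl(\varphi'^2+\frac14\varphi^2+w\psi(\psi+h)\bigr)\,dt$. The
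right-hand side of \eqref{F-4.10} is therefore
$$
1+\int w\psi h\,dt=1-\kappa\int(4\omega-1)h^2\,dt=1-\kappa(\kappa^{-1}-1)=\kappa.
$$

{\it Step 3: the lower bound in general.}\enspace
For $0<\eps\le1/2$ let $M^{(\eps)}:=(1-\eps)M+\eps\MA$. Step 2 applies to this operator mean. Its
function in \eqref{F-2.1} is $(1-\eps)\omega$, and its constant is $\kappa/(1-\eps)$. Let $\gamma$ be the
geodesic for $M^{(\eps)}$, and let $\Pi_*$ be the optimal test path for $M$. Both inequalities of
Lemma \ref{L-2.1}, together with $\omega\le1$, give
$$
F_{M^{(\eps)}}(A,B)\le S_{M^{(\eps)}}(\gamma,\Pi_*)
\le S_M(\gamma,\Pi_*)+\frac\eps2\|[\Psi,\Pi_*]\|^2\le F_M(A,B)+\frac\eps2\|[\Psi,\Pi_*]\|^2.
$$
By Lemma \ref{L-3.2} and Theorem \ref{T-3.1}\,(2),
$$
\|[\Psi,\Pi_*]\|\le2\|\alpha\Pi_*\|+2\|(I-\Pi_*)\beta\|+2\|\eta\|
$$
is bounded independently of $N$ and $\eps$. Thus $\liminf F_M(A,B)\ge\kappa/(1-\eps)-O(\eps)$, and we
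let $\eps\searrow0$.\qed

\section{Tensor powers and multiplicative fidelities}

We now return to the formula announced in the Introduction.

\begin{thm}\label{T-5.1}
Let $M\ne\MA$ be an operator mean and let $A,B\in\bP_n$ with $AB\ne BA$. Then \eqref{F-0.6} holds. If
moreover $A,B\in\cD_n$, then
$$
\delta_M^\cD(A^{\otimes N},B^{\otimes N})=\pi-(2\kappa_M+o(1))\bigl(\Tr A^{1/2}B^{1/2}\bigr)^N
\qquad(N\to\infty).
$$
\end{thm}

\begin{proof}
Both $Q$ and $Q_2$ are multiplicative, and $Q_2(A,B)<Q(A,B)$ by \eqref{F-4.1}. So Theorem
\ref{T-4.1} applies. For distinct density matrices $Q(A,B)<1$, and
$\pi-\delta_M^\cD=2\arcsin F_M$ by \eqref{F-0.4}.
\end{proof}

For commuting $A,B$ the limit in \eqref{F-0.6} is $1$. It thus jumps to $\kappa_M$ under an arbitrarily
small perturbation that destroys commutativity.

\begin{example}\label{E-5.2}{\rm
The integrand in \eqref{F-0.6} is $1/\cosh t$ for $\MH$, it is $1/(1+\cosh t)$ for $\MG$, and it is half
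of the latter for $\MR$. For $\ML$ it is
$$
\frac d{dt}\Bigl(\frac1t-\frac1{\sinh t}\Bigr)+\frac1{t^2}-\frac1{t\sinh t}.
$$
The first term has integral $0$. The rest equals $2\sum_{m\ge1}(-1)^{m+1}/(t^2+\pi^2m^2)$ and has
integral $2\log2$. Hence
$$
\kappa_{\MR}=1,\qquad\kappa_{\ML}=\frac1{2\log2},\qquad\kappa_{\MG}=\frac12,\qquad\kappa_{\MH}=\frac1\pi.
$$
In particular, the Bogoliubov-Kubo-Mori distance between $N$ copies of two non-commuting states is
$$
\pi-\frac{1+o(1)}{\log2}\bigl(\Tr A^{1/2}B^{1/2}\bigr)^N.
$$
By \eqref{F-2.2}, the constants $\kappa_M$ fill the interval $[1/\pi,\infty)$. So $C_M$ in Theorem
\ref{T-3.1} cannot be chosen independently of $M$.
}\end{example}

We call a function $\Phi$ of pairs of density matrices of all sizes {\it multiplicative} if
$\Phi(A^{\otimes N},B^{\otimes N})=\Phi(A,B)^N$ for all $A,B$ and $N$.

\begin{cor}\label{C-5.3}
The geodesic fidelity $F_M$ is multiplicative if and only if $K^M$ is the Bures metric or the
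Wigner-Yanase metric.
\end{cor}

\begin{proof}
The two explicit fidelities are multiplicative. If $M\ne\MA$ and $F_M$ is multiplicative, apply
\eqref{F-0.5} to tensor powers and take $N$th roots. This gives $F_M=Q$ on density matrices, that is,
$\delta_M^\cD=\delta_{\MR}^\cD$. A Riemannian metric is determined by its distance, so $M=\MR$ (see
\cite[Remark 4.3]{HP}).
\end{proof}

The last statement makes no reference to Riemannian geometry.

\begin{cor}\label{C-5.4}
Let $\Phi$ be a $[0,1]$-valued function of pairs of density matrices of all sizes such that
\begin{itemize}
\item[\rm(i)] $\Phi(A,B)=\Tr A^{1/2}B^{1/2}$ when $A$ and $B$ are diagonal;
\item[\rm(ii)] $\Phi$ does not decrease under completely positive trace preserving maps;
\item[\rm(iii)] $\arccos\Phi$ satisfies the triangle inequality.
\end{itemize}
Then $\Phi(A,B)\ge\frac\pi{16}\Tr A^{1/2}B^{1/2}$ for $A,B\in\cD_n$. If $\Phi$ is also multiplicative, then
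$$
\Tr A^{1/2}B^{1/2}\le\Phi(A,B)\le\Tr|A^{1/2}B^{1/2}|,\qquad A,B\in\cD_n.
$$
\end{cor}

\begin{proof}
Matsumoto \cite{Ma} showed that (i)--(iii) imply $F_{\MH}\le\Phi\le F_{\MA}$. We recall the reason. By
\cite[Theorems 1 and 2]{Ma}, (i) and (ii) give $\Tr(A\,\#\,B)\le\Phi(A,B)\le\Tr|A^{1/2}B^{1/2}|$. For
traceless $H$ we have, locally uniformly in $D\in\cD_n$,
$$
\Tr\bigl(D\,\#\,(D+H)\bigr)=1-\frac18K_D^{\MH}(H,H)+O(\|H\|_\HS^3).
$$
Subdividing a curve and using (iii), one gets $2\arccos\Phi\le\delta_{\MH}^\cD$.

Now Theorem \ref{T-3.1}\,(1) gives $\Phi\ge\frac\pi{16}Q$. If $\Phi$ is multiplicative, then
$\Phi^N\ge\frac\pi{16}Q^N$ for all $N$, so that $\Phi\ge Q$.
\end{proof}

The Holevo and the Uhlmann fidelities are multiplicative and satisfy (i)--(iii). So they are the
smallest and the largest such functions on positive definite density matrices. The upper bound is the
known half of this statement.

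We end with a question. By Theorem \ref{T-3.1} and Example \ref{E-5.2}, the largest constant $c$ such
that $F_M\ge cQ$ for all operator means and all $n$ lies between $\pi/16$ and $1/\pi$. We do not know
whether it equals $1/\pi$.

\end{document}
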